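\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\title[Kasparov modules for Cuntz--Pimsner extensions]{Unbounded Kasparov modules and semisplitness for Cuntz--Pimsner extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\extcls}{[\operatorname{ext}]}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
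\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\ox}{\otimes}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\qq}{\mathfrak{q}}

\begin{document}

\begin{abstract}
We construct an explicit unbounded Kasparov module representing the extension that defines the Cuntz--Pimsner algebra of any bi-Hilbertian bimodule of finite index with injective left action. No assumption on the asymptotics of the Jones--Watatani indices is needed, and neither is nuclearity. The construction applies to a larger class of correspondences, which over a unital algebra are exactly those admitting a dilation of the same kind. We also show that some hypothesis is unavoidable: there is an injective endomorphism of an exact $C^*$-algebra whose Toeplitz extension is not semisplit, and for which Pimsner's exact sequence in $KK$-theory fails.
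\end{abstract}

\maketitle

\section{Introduction}

A correspondence $E$ over a $C^*$-algebra $A$ has a Toeplitz algebra $\Tt_E$, acting on the Fock module $F_E$, and a Cuntz--Pimsner algebra $\Oo_E$ \cite{Pimsner}. When $A$ acts faithfully and by compact operators, the two are related by the extension
\begin{equation}\label{eq:ext}
0\to\End^0_A(F_E)\to\Tt_E\xrightarrow{\ \pi\ }\Oo_E\to0 .
\end{equation}
If this extension is semisplit, as it is for separable nuclear $A$ and countably generated $E$, then it has a class in $KK^1(\Oo_E,A)$. That class supplies the boundary maps in Pimsner's exact sequences. To compute with it one wants a concrete Kasparov module, and preferably an unbounded one.

For a self-Morita equivalence bimodule the number operator on the two-sided Fock module will do. Rennie, Robertson and Sims \cite[Theorem~3.14]{RRS} found a bounded representative when $A$ is unital and nuclear and $E$ is a finitely generated bi-Hilbertian bimodule. They require that the Jones--Watatani indices $\ee^{\beta_k}$ of the powers $E^{\ox k}$ make each sequence $(\ee^{-\beta_k}\nu \ee^{\beta_{k-n}})_k$, $\nu\in E^{\ox n}$, converge at a polynomial rate. Goffeng, Mesland and Rennie \cite{GMR} call this Assumption~1. They obtain an unbounded representative under a further Assumption~2, namely that the limiting operator on each $E^{\ox n}$ is a projection multiplied by an element of $A$. Arici and Rennie \cite{AR} treat non-unital algebras under the same two assumptions. Whether \eqref{eq:ext} is always semisplit is a question raised by Skalski and Zacharias \cite[Section~2]{SZ}, who proved that it is whenever the core of $\Oo_E$ has a conditional expectation onto $A$.

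Our main result, Theorem~\ref{thm:main}, gives an unbounded representative without either assumption, without nuclearity, and without a left inner product. The input, described in Section~\ref{sec:class}, is a second correspondence $Y$, an isometric bimodule map $A\to E\ox Y$, and an operator on $Y$ that we call a length operator. Every bi-Hilbertian bimodule of finite index provides these data canonically, with length operator zero (Corollary~\ref{cor:bihilb}). Without the length operator we still get a bounded representative, and for that we need only a conditional expectation from $\End^0_A(E)$ onto $A$. For unital $A$, Theorem~\ref{thm:converse} shows that both hypotheses are necessary for dilations of the Fock representation that respect the left action of $A$.

When Assumption~1 holds, one choice of $Y$ returns the module of \cite{RRS}, and we obtain an unbounded operator on that module without Assumption~2 (Proposition~\ref{prop:RRS}). We also give examples in which each assumption fails. One is a graph with three vertices, which settles negatively the problem, posed in \cite[Section~1.2]{GMR}, of whether all graphs satisfy Assumption~1. In another, the residue that defines the module of \cite{RRS} does not exist.

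In Section~\ref{sec:counter} we answer the question of Skalski and Zacharias. Theorem~\ref{thm:counter} exhibits a correspondence, free of rank one over a separable unital exact algebra, for which \eqref{eq:ext} is not semisplit, and for which no choice of boundary maps makes Pimsner's sequence in $KK$-theory exact. So no construction can cover all finitely generated correspondences. The main step is to find an increasing sequence of contractible $C^*$-algebras whose limit is not $KK$-contractible.

Several of our tools are borrowed. Expectations on $\Oo_E$ obtained by iterating a normalised index map go back to \cite{KPW98}. Our module is an isometric dilation in the manner of Muhly and Solel \cite{MS}, and its double grading, with the signs of our operator, is modelled on \cite{GMR}. The use of a Kazhdan projection and the boundary of a hyperbolic group to obstruct exactness in $KK$-theory is due to Skandalis \cite{Sk}. Higson, Lafforgue and Skandalis \cite{HLS} follow such a projection along a sequence of representations, and central characters of Kazhdan groups obstruct liftings in \cite{Thom,ISW}.

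\section{A class of correspondences}\label{sec:class}

We fix a separable $C^*$-algebra $A$, which need not be unital or nuclear. A \emph{correspondence} is a countably generated right Hilbert $A$-module $X$ with a nondegenerate left action of $A$ by adjointable operators. We write $\End_A(X)$ and $\End^0_A(X)$ for the adjointable and the compact operators, and $\Theta_{x,y}$ for the operator $z\mapsto x(y\mid z)_A$. Tensor products of correspondences are taken over $A$. For $x\in X$, the map $y\mapsto x\ox y$ is denoted $T_x$, whatever its domain. Our reference for Hilbert modules and regular operators is \cite{Lance}.

Throughout, $E$ is a correspondence on which $A$ acts faithfully and by compact operators, and we regard $A$ as a subalgebra of $\End^0_A(E)$. The algebra $\Tt_E$ is generated by $A$ and the operators $T_e$ on $F_E=\bigoplus_{m\ge0}E^{\ox m}$, and $S_\nu:=\pi(T_\nu)$. By the universal property of $\Oo_E$ \cite{Pimsner,Katsura}, every unitary bimodule map $U:E\ox X\to X$ extends the left action of $A$ on $X$ to a representation of $\Oo_E$ in which $S_e$ acts as $UT_e$.

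\begin{defn}
A \emph{partial conjugate} of $E$ is a correspondence $Y$ together with an adjointable bimodule map $R:A\to E\ox Y$ such that $R^*R=1$. We write $Q:=RR^*$ and $V:=(1-Q)(E\ox Y)$, so that $E\ox Y=R(A)\oplus V$.
\end{defn}

Thus we keep only one of the two maps that define a conjugate in the sense of \cite{KPW04}.

\begin{lemma}\label{lem:expect}
\begin{enumerate}
\item Let $(Y,R)$ be a partial conjugate. For each $e\in E$ there is a unique $\bar e\in Y$ with $R^*(e\ox y)=(\bar e\mid y)_A$ for all $y\in Y$. There is a conditional expectation $\Psi:\End^0_A(E)\to A$ such that $\Psi(\Theta_{e,f})=(\bar e\mid\bar f)_A$.
\item Every conditional expectation $\Psi:\End^0_A(E)\to A$ arises in this way from a partial conjugate $(Y_\Psi,R_\Psi)$ in which the vectors $\bar e$ are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Factor $e=ae'$ with $a\in A$. Then $R^*(e\ox y)=aR^*T_{e'}y=(T_{e'}^*R(a^*)\mid y)_A$, which gives $\bar e$. Uniqueness is clear, and implies that $\overline{aeb}=b^*\bar ea^*$. The completely positive contraction $\Psi(T):=R^*(T\ox1)R$ fixes $A$. It sends $\Theta_{e,f}$ to $(R^*T_e)(R^*T_f)^*=(\bar e\mid\bar f)_A$, so it takes values in $A$.

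(2) Give the conjugate vector space of $E$ the actions $a\bar eb:=\overline{b^*ea^*}$ and the semi-inner product $(\bar e\mid\bar f)_A:=\Psi(\Theta_{e,f})$. Since $\Theta_{ea,f}=\Theta_{e,fa^*}$ and $\Theta_{ea,ea}\le\|a\|^2\Theta_{e,e}$, the Hausdorff completion $Y_\Psi$ is a correspondence. We have
\[
(e\ox\bar f\mid e'\ox\bar f')_A=\Psi\big(\Theta_{f(e\mid e')_A,f'}\big)=\Psi(\Theta_{e,f}^*\Theta_{e',f'}).
\]
So $e\ox\bar f\mapsto\Theta_{e,f}$ identifies the bimodule $E\ox Y_\Psi$ with the Hausdorff completion of $\End^0_A(E)$ for the inner product $\Psi(T^*T')$. The inclusion of $A$ induces an isometric bimodule map $R_\Psi$ into this completion, and $\Psi$ induces its adjoint.
\end{proof}

The left action on $Y$ need not be by compact operators. The next definition makes up for this.

\begin{defn}
A \emph{length operator} on a correspondence $X$ is a positive self-adjoint regular operator $L$ such that $(1+L)^{-1}$ is a bimodule map and $a(1+L)^{-1}$ is compact for every $a\in A$.
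\end{defn}

The zero operator is a length operator exactly when $A$ acts by compacts, as it does on each $E^{\ox m}$.

\begin{lemma}\label{lem:tensor}
Let $L_1,\dots,L_r$ be length operators on $X_1,\dots,X_r$. The operator
\[
x_1\ox\dots\ox x_r\mapsto\sum_ix_1\ox\dots\ox L_ix_i\ox\dots\ox x_r,\qquad x_i\in\Dom L_i,
\]
is closable, and its closure $L_1\boxplus\dots\boxplus L_r$ is a length operator. The operation $\boxplus$ is associative.
\end{lemma}

\begin{proof}
For $f_i\in C_0([0,\infty))$ the operators $f_i(L_i)$ are bimodule maps. Hence there is a nondegenerate representation $\theta$ of $C_0([0,\infty)^r)$ with $\theta(f_1\ox\dots\ox f_r)=f_1(L_1)\ox\dots\ox f_r(L_r)$. It carries the function $t_1+\dots+t_r$ to a positive self-adjoint regular operator $L$, and $(1+L)^{-1}$ lies in the image of $\theta$ \cite[Chapter~10]{Lance}. The vectors $f_1(L_1)x_1\ox\dots\ox f_r(L_r)x_r$ with each $f_i$ compactly supported span a core for $L$, on which $L$ is given by the displayed formula. Since $L$ is closed, the formula holds for all $x_i\in\Dom L_i$.

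If $h=f_2(L_2)$ and $a\in A$, then $\Theta_{xa,x'}\ox h=T_x(ah)T_{x'}^*$ is compact. So $k\ox h$ is compact for every compact $k$. By induction, $a\theta(f_1\ox\dots\ox f_r)$ is compact, and therefore so is $a(1+L)^{-1}$. Finally, any bracketing of $L_1\boxplus\dots\boxplus L_r$ is a self-adjoint extension of $L$, and so equals $L$.
\end{proof}

We write $1\ox L$ for the length operator $0\boxplus L$ on $E\ox Y$. A length operator $L$ on a partial conjugate $(Y,R)$ is \emph{adapted} if $R(A)\subseteq\Dom(1\ox L)$.

\begin{lemma}\label{lem:LV}
Let $L$ be an adapted length operator on $(Y,R)$. There are a length operator $L_V$ on $V$ and a self-adjoint bimodule map $K\in\End_A(E\ox Y)$ such that
\[
1\ox L+K=0\oplus L_V\quad\text{on } R(A)\oplus V .
\]
If $L=0$, then $K=0$ and $L_V=0$.
\end{lemma}

\begin{proof}
Put $\tilde L:=1\ox L$. The bimodule map $b:=\tilde LQ$ is closed and everywhere defined, hence bounded. For $y\in\Dom\tilde L$ we have $(bx\mid y)_A=(x\mid Q\tilde Ly)_A$, so $Q\tilde L$ is bounded and its closure is an adjoint for $b$. Let $K:=Qb-b-b^*$, which is self-adjoint. Then $L':=\tilde L+K$ is self-adjoint and regular, and it equals $(1-Q)\tilde L(1-Q)$ on $\Dom\tilde L$. So $L'$ is positive, commutes with $A$ and with $Q$, and vanishes on $R(A)$. The identity
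\[
(1+L')^{-1}=(1+\tilde L)^{-1}\big(1-K(1+L')^{-1}\big)
\]
shows that $L'$ is a length operator. We take $L_V$ to be its restriction to $V$.
\end{proof}

\subsection{Examples}

\subsubsection{Bi-Hilbertian bimodules}\label{sub:bihilb}
Suppose that $E$ is bi-Hilbertian in the sense of \cite{KPW04}: it has a left inner product ${}_A(\cdot\mid\cdot)$, defining an equivalent norm, for which the right action is adjointable. Suppose also that its right Jones--Watatani index is finite. Then $\Phi(\Theta_{e,f}):={}_A(e\mid f)$ extends to a positive $A$-bilinear map $\End^0_A(E)\to A$, and $\Phi(a)=\ee^\beta a$ for $a\in A$. Here the index $\ee^\beta$ is a positive central multiplier of $A$, and it is invertible because the left action is injective. See \cite[Theorem~2.22, Corollaries~2.24 and~2.28]{KPW04}, where it is also shown that finiteness of the right index forces $A$ to act by compacts.

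So $\Psi:=\ee^{-\beta}\Phi$ is a conditional expectation. Right multiplication by $\ee^{-\beta/2}$ identifies $Y_\Psi$ with the conjugate module $\overline E$, whose inner product is $(\bar e\mid\bar f)_A={}_A(e\mid f)$. We say that $E$ has \emph{finite index} if its left index is finite as well. Then $A$ acts on $\overline E$ by compacts, and $L=0$ is an adapted length operator. The bimodules of \cite{RRS,GMR} are finitely generated on both sides over a unital algebra, so they all have finite index.

\subsubsection{Endomorphisms}\label{sub:endo}
Let $\alpha$ be an injective unital endomorphism of a unital algebra $A$. We write ${}_\alpha A$ for the right module $A$ with left action $a\cdot e=\alpha(a)e$. Take $A=C(\Omega)$ and $\alpha(a)=a\circ\sigma$ for a continuous surjection $\sigma:\Omega\to\Omega$.

Suppose that $\Omega$ is covered by open sets $W_1,\dots,W_d$ on which $\sigma$ has continuous sections $j_i:W_i\to\Omega$. Choose a partition of unity $\chi_i\in C_c(W_i)$. Let $Y=\bigoplus_iC_0(W_i)$, with $a$ acting on the left of the $i$th summand by $a\circ j_i$. Then $R(a):=1\ox(\chi_i^{1/2}a)_i$ makes $Y$ a partial conjugate of ${}_\alpha A$. Multiplication by proper continuous functions $W_i\to[0,\infty)$ is an adapted length operator. The fibres of $\sigma$ may be infinite, as they are for the shift on $[0,1]^{\mathbb N}$, and then ${}_\alpha A$ is not finitely generated on the left.

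On the other hand, let $\sigma:[0,1]\to[0,1]$ be a nondecreasing surjection that sends $[\frac13,\frac23]$ to $\frac12$ and has all other fibres singletons. For any conditional expectation $\Psi$, the state $f\mapsto\Psi(f)(x)$ is supported on $\sigma^{-1}(x)$. So $\Psi$ would send the function $f(y)=y$ to a function with a jump at $\frac12$. This correspondence has no partial conjugate.

\section{An unbounded Kasparov module for the extension class}\label{sec:kas}

By a \emph{dilation} of the Fock representation we mean a nondegenerate representation of $\Oo_E$ on a countably generated Hilbert $A$-module $X$ which contains $F_E$ as the range of a projection $P$, such that
\[
P\pi(T)P-T\in\End^0_A(F_E)\quad\text{for all }T\in\Tt_E .
\]
Then $x\mapsto PxP$ is a completely positive contractive splitting of \eqref{eq:ext}. Also $Px^*(1-P)xP$ is compact for every $x\in\Oo_E$, so $[P,x]$ is compact. Thus $(\Oo_E,X,2P-1)$ is an odd Kasparov module with the Busby invariant of \eqref{eq:ext}. By \cite[Section~7]{Kas} its class is the product of the class of \eqref{eq:ext} with the Morita equivalence $F_E$. We denote this product by $\extcls\in KK^1(\Oo_E,A)$. The dilation is \emph{$A$-linear} if the inclusion of $F_E$ in $X$ is a bimodule map.

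We first build a dilation from a partial conjugate, and then add the unbounded operator.

\subsection{The dilation}

Fix a partial conjugate $(Y,R)$. Define $\Xi:=\bigoplus_{m,n\ge0}\Xi_{m,n}$, where
\[
\Xi_{m,0}:=E^{\ox m},\qquad\Xi_{0,n}:=Y^{\ox n},\qquad
\Xi_{m,n}:=E^{\ox(m-1)}\ox V\ox Y^{\ox(n-1)}\quad(m,n\ge1).
\]
Let $P$ be the projection onto $F_E=\bigoplus_m\Xi_{m,0}$. We have $E\ox\Xi_{m,n}=\Xi_{m+1,n}$ unless $m=0<n$. In the remaining case, $R^*\oplus(1-Q)$ gives a unitary
\begin{equation}\label{eq:split}
E\ox\Xi_{0,n}=(E\ox Y)\ox Y^{\ox(n-1)}\cong(A\oplus V)\ox Y^{\ox(n-1)}=\Xi_{0,n-1}\oplus\Xi_{1,n}.
\end{equation}
Each summand of $\Xi$ occurs exactly once on the right of these identifications. So together they form a unitary bimodule map $U:E\ox\Xi\to\Xi$, and $\Oo_E$ acts on $\Xi$ by $S_e=UT_e$.

For $\nu=\nu_1\ox\dots\ox\nu_n\in E^{\ox n}$ we write $\bar\nu:=\bar\nu_n\ox\dots\ox\bar\nu_1\in\Xi_{0,n}$, and for $a\in E^{\ox0}$ we write $\bar a:=a^*$.

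\begin{prop}\label{prop:dilation}
The module $\Xi$ is an $A$-linear dilation of the Fock representation. In particular, \eqref{eq:ext} is semisplit and $(\Oo_E,\Xi,2P-1)$ represents $\extcls$. Compression to $\Xi_{0,0}$ is a conditional expectation $\Psi_\infty:\Oo_E\to A$ satisfying
\begin{equation}\label{eq:Psiinf}
\Psi_\infty(S_\mu S_\nu^*)=(\bar\mu\mid\bar\nu)_A .
\end{equation}
If $Y=Y_\Psi$, then $\Xi$ is the Hausdorff completion of $\Oo_E$ for the inner product $\Psi_\infty(x^*x')$.
\end{prop}

\begin{proof}
The operator $S_e$ leaves $F_E$ invariant and restricts there to $T_e$. The only nonzero block of $PS_e(1-P)$ is the map $y\mapsto(\bar e\mid y)_A$ from $\Xi_{0,1}$ to $\Xi_{0,0}$. This is compact, since it equals $\Theta_{a^*,y'}$ if $\bar e=y'a$. As $P$ commutes with $A$, it commutes with all of $\Oo_E$ modulo compacts. So $T\mapsto P\pi(T)P$ is a homomorphism modulo compacts, and it fixes the generators of $\Tt_E$. This proves the first statement.

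On $\Xi_{0,n}=A\ox Y^{\ox n}$ we have $U^*=R\ox1$, and $T_e^*R(a)=\bar ea$. Hence $S_e^*y=\bar e\ox y$ for $y\in\Xi_{0,n}$, and so $S_\nu^*a=\bar\nu a$ for $a\in\Xi_{0,0}$. This gives \eqref{eq:Psiinf}, and shows that the compression takes values in $A$.

If the vectors $\bar e$ are dense in $Y$, then the closed span of $\Oo_E\cdot\Xi_{0,0}$ contains every $\Xi_{0,n}$. By \eqref{eq:split} it contains every $\Xi_{1,n}$, and then it contains every $\Xi_{m,n}$. Since $(x\cdot a\mid x'\cdot a')_A=\Psi_\infty((xa)^*x'a')$, the last statement follows.
\end{proof}

\subsection{The unbounded operator}

Now let $L$ be an adapted length operator on $Y$, with $L_V$ and $K$ as in Lemma~\ref{lem:LV}. Lemma~\ref{lem:tensor} gives a length operator $L_{m,n}$ on $\Xi_{m,n}$, formed from $0$ on each factor $E$, from $L_V$ on $V$, and from $L$ on each factor $Y$. In particular $L_{m,0}=0$. We define
\begin{equation}\label{eq:D}
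\D:=\bigoplus_{m,n\ge0}\D_{m,n},\qquad
\D_{m,n}:=\begin{cases}m&\text{if }n=0,\\-(m+n+L_{m,n})&\text{if }n\ge1.\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Let $A$ be a separable $C^*$-algebra, and let $E$ be a correspondence on which $A$ acts faithfully and by compact operators. Let $(Y,R)$ be a partial conjugate of $E$ with an adapted length operator $L$. Then $\D$ commutes with $A$, and for every $e\in E$ the operators $S_e$ and $S_e^*$ preserve $\Dom\D$, with
\[
\|[\D,S_e]\|\le(1+\|K\|)\,\|e\| .
\]
The triple $(\Oo_E,\Xi,\D)$ is an odd unbounded Kasparov module with non-negative spectral projection $P$, and it represents $\extcls\in KK^1(\Oo_E,A)$.
\end{thm}

\begin{proof}
Each $\D_{m,n}$ is self-adjoint and regular and commutes with $A$, so the same is true of $\D$. For $a\in A$, the operator $a(1+\D_{m,n}^2)^{-1}$ is compact and has norm at most $\|a\|(1+(m+n)^2)^{-1}$. Therefore $a(1+\D^2)^{-1}$ is compact. As $\Oo_EA$ is dense in $\Oo_E$, we see that $xf(\D)$ is compact for all $x\in\Oo_E$ and $f\in C_0(\R)$.

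To compute commutators, we compare $U^*\D U$ with $1\ox\D:=\bigoplus1\ox\D_{m,n}$ on each summand of $E\ox\Xi$. Unless $m=0<n$ we have $L_{m+1,n}=1\ox L_{m,n}$. So the difference $U^*\D U-1\ox\D$ equals $1$ on $E\ox\Xi_{m,0}$, and equals $-1$ on $E\ox\Xi_{m,n}$ for $m,n\ge1$.

It remains to consider $E\ox\Xi_{0,n}=(E\ox Y)\ox Y^{\ox(n-1)}$ with $n\ge1$. By associativity of $\boxplus$,
\[
1\ox\D=-n-(1\ox L)\boxplus L_{0,n-1}
\]
on this summand. We have $\D_{0,n-1}=-(n-1+L_{0,n-1})$, even for $n=1$, and $\D_{1,n}=-(n+1+L_V\boxplus L_{0,n-1})$. So \eqref{eq:split} gives
\[
U^*\D U=-\big((n-1)Q+(n+1)(1-Q)\big)\ox1-(0\oplus L_V)\boxplus L_{0,n-1}.
\]
By Lemmas~\ref{lem:tensor} and~\ref{lem:LV}, the operators $(0\oplus L_V)\boxplus L_{0,n-1}$ and $(1\ox L)\boxplus L_{0,n-1}$ have a common core, on which they differ by $K\ox1$. Hence $U^*\D U$ and $1\ox\D$ have the same domain in this summand, and differ by $(2Q-1-K)\ox1$.

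Taking the direct sum, we obtain $U^*\D U=1\ox\D+\Delta$, where $\Delta$ is adjointable and $\|\Delta\|\le1+\|K\|$. The map $T_e$ sends $\Dom\D$ into $\Dom(1\ox\D)$ and intertwines the two operators. So $S_e=UT_e$ preserves $\Dom\D$, and
\begin{equation}\label{eq:comm}
[\D,S_e]=U\Delta T_e .
\end{equation}
For $\xi,\eta\in\Dom\D$ it follows that $(S_e^*\xi\mid\D\eta)_A=(S_e^*\D\xi-(U\Delta T_e)^*\xi\mid\eta)_A$. Thus $S_e^*$ also preserves $\Dom\D$ and has bounded commutator with $\D$. So we have an unbounded Kasparov module in the sense of \cite{BJ}.

Finally, $\D\ge0$ on $P\Xi$ and $\D\le-1$ on $(1-P)\Xi$. So $P$ is the non-negative spectral projection, and $\D(1+\D^2)^{-1/2}-(2P-1)=f(\D)$ for some $f\in C_0(\R)$. The bounded transform of $\D$ is therefore a locally compact perturbation of $2P-1$, and Proposition~\ref{prop:dilation} identifies its class.
\end{proof}

\begin{corl}\label{cor:bihilb}
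Let $E$ be a countably generated bi-Hilbertian bimodule over a separable $C^*$-algebra $A$, with injective left action and finite right index. Form $\Xi$ from $\Psi=\ee^{-\beta}\Phi$. Then $(\Oo_E,\Xi,2P-1)$ represents $\extcls$. If $E$ has finite index, then $\extcls$ is represented by the unbounded Kasparov module $(\Oo_E,\Xi,\D)$, where $\D$ acts by the scalar $m$ on $\Xi_{m,0}$ and by $-(m+n)$ on $\Xi_{m,n}$ for $n\ge1$. In that case $\|[\D,S_e]\|=\|e\|$ for all $e\in E$.
\end{corl}

\begin{proof}
Apply Proposition~\ref{prop:dilation} and Theorem~\ref{thm:main} to the data of Section~\ref{sub:bihilb}. When $L=0$ we have $K=0$, so the operator $\Delta$ in \eqref{eq:comm} is unitary.
\end{proof}

\begin{rmk}
For a self-Morita equivalence bimodule, $R$ is unitary and $V=0$. Then $\Xi$ is the two-sided Fock module and $\D$ is the number operator, as in \cite[Theorem~3.1]{RRS}.
\end{rmk}

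\subsection{Necessity of the hypotheses}

When $A$ is unital, the identity of $E$ is compact, so $E$ has a finite frame: there are $e_1,\dots,e_d\in E$ with $\sum_i\Theta_{e_i,e_i}=1$.

\begin{thm}\label{thm:converse}
Suppose that $A$ is unital. The following are equivalent:
\begin{enumerate}
\item there is a conditional expectation $\End_A(E)\to A$;
\item the Fock representation has an $A$-linear dilation;
\item the extension \eqref{eq:ext} has a unital completely positive $A$-bilinear splitting;
\item there is a conditional expectation $\Oo_E\to A$.
\end{enumerate}
Moreover, $E$ has a partial conjugate with an adapted length operator if and only if some $A$-linear dilation carries a self-adjoint regular operator whose resolvents are compact and commute with $A$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:expect} and Proposition~\ref{prop:dilation} show that (1) implies (2). Given (2), the map $x\mapsto PxP$ satisfies (3). Given (3), compressing the splitting to $E^{\ox0}=A$ gives (4). The homomorphism $\Theta_{e,f}\mapsto S_eS_f^*$ from $\End_A(E)$ to $\Oo_E$ fixes $A$, so (4) implies (1).

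One direction of the last statement is Theorem~\ref{thm:main}. For the other, let $X$ be an $A$-linear dilation with such an operator $D$. Since $\sum_iS_{e_i}S_{e_i}^*=1$, the map $U(e\ox x):=S_ex$ is a unitary bimodule map $E\ox X\to X$. The vector $\xi:=1_A\in F_E$ satisfies $a\xi=\xi a$ and $(\xi\mid\xi)_A=1$. So $R(a):=U^*\xi a$ makes $X$ a partial conjugate, and $R(1)=\sum_ie_i\ox y_i$ with $y_i:=S_{e_i}^*\xi$.

For $j\ge1$ choose $u_j\in C_c(\R)$ with $0\le u_j\le1$, with $u_j=1$ on $[-j,j]$, and with $\|y_i-u_j(D)y_i\|\le2^{-j}$ for all $i$. The function $f:=\sum_j(1-u_j)$ is continuous and tends to infinity at $\pm\infty$, so $L:=f(D)$ is a length operator. For $g\in C_c(\R)$ we have $Lg(D)y_i=g(D)\sum_j(y_i-u_j(D)y_i)$. Letting $g$ run through an approximate unit, and using that $L$ is closed, we find that $y_i\in\Dom L$. Hence $L$ is adapted.
\end{proof}

In particular, the expectation on the core required in \cite{SZ} exists as soon as there is one on $\End_A(E)$.

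\subsection{The module of Rennie, Robertson and Sims}

In this subsection $A$ is unital, and $E$ is bi-Hilbertian and, unless we say otherwise, finitely generated on both sides. The right indices of the $E^{\ox k}$ are positive invertible central elements of $A$. They satisfy $\ee^{\beta_0}=1$ and
\begin{equation}\label{eq:rec}
\ee^{\beta_k}=\sum_i{}_A(e_i\mid e_i\ee^{\beta_{k-1}}),
\end{equation}
see \cite[Section~3.2]{RRS}. Under Assumption~1, \cite[Lemma~3.4 and Proposition~3.5]{RRS} give a conditional expectation $\Phi_\infty:\Oo_E\to A$ with
\begin{equation}\label{eq:Phiinf}
\Phi_\infty(S_\mu S_\nu^*)=\lim_{k\to\infty}{}_A(\mu\mid \ee^{-\beta_k}\nu \ee^{\beta_{k-n}}),\qquad\mu\in E^{\ox m},\ \nu\in E^{\ox n},
\end{equation}
where the right side is zero for $m\ne n$. The module of \cite[Theorem~3.14]{RRS} is the completion of $\Oo_E$ for $\Phi_\infty$. Define $\qq_k:E\to E$ by $\qq_kf:=\ee^{-\beta_k}f\ee^{\beta_{k-1}}$.

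\begin{prop}\label{prop:RRS}
Suppose that $\qq f:=\lim_k\qq_kf$ exists for each $f\in E$. Then $\Psi(\Theta_{e,f}):={}_A(e\mid\qq f)$ defines a conditional expectation, $\Psi_\infty$ is given by the right side of \eqref{eq:Phiinf}, and $Y_\Psi$ has an adapted length operator. In particular, under Assumption~1 alone, Theorem~\ref{thm:main} gives an unbounded representative of $\extcls$ on the module of \cite[Theorem~3.14]{RRS}, with the same projection $P$.
\end{prop}

\begin{proof}
Each $\qq_k$ is a bimodule map, and is positive for both inner products. The pointwise limit $\qq$ is therefore a bimodule map which is symmetric, hence adjointable, and positive for both (compare \cite[Lemma~2.2]{GMR}). So $\Psi(T)=\Phi(T\qq)$ is well defined and $A$-bilinear. It is positive, because $\Psi(\Theta_{e,e})\ge0$ and each $T\ge0$ equals $\sum_i\Theta_{T^{1/2}e_i,T^{1/2}e_i}$. By \eqref{eq:rec} we have $\sum_i{}_A(e_i\mid\qq_ke_i)=1$ for all $k$, so $\Psi(1)=1$.

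For $\nu=\nu_1\ox\dots\ox\nu_n$ we have
\begin{equation}\label{eq:telescope}
\ee^{-\beta_k}\nu \ee^{\beta_{k-n}}=\qq_k\nu_1\ox\qq_{k-1}\nu_2\ox\dots\ox\qq_{k-n+1}\nu_n\longrightarrow\qq^{\ox n}\nu .
\end{equation}
Write $\mu=\mu_1\ox\mu'$ and $\nu=\nu_1\ox\nu'$, both of length $n$, and put $c=(\bar\mu'\mid\bar\nu')_A$. Then $(\bar\mu\mid\bar\nu)_A=(\bar\mu_1\mid c\bar\nu_1)_A={}_A(\mu_1c\mid\qq\nu_1)$. By induction $(\bar\mu\mid\bar\nu)_A={}_A(\mu\mid\qq^{\ox n}\nu)$. So \eqref{eq:Psiinf} agrees with \eqref{eq:Phiinf}.

Regard $\qq$ as a positive operator on the conjugate module $\overline E$. The closure $Y$ of $\qq^s\overline E$ is the same for all $s>0$, and $\bar e\mapsto\qq^{1/2}\bar e$ identifies $Y_\Psi$ with $Y$. Let $(y_j)$ be a finite frame for $\overline E$. The restriction $h$ of $\qq$ to $Y$ equals $\sum_j\Theta_{\qq^{1/2}y_j,\qq^{1/2}y_j}$. So $h$ is a positive compact bimodule map on $Y$, and it has dense range. Hence $L:=h^{-1/4}$, with domain $h^{1/4}Y$, is positive, self-adjoint and regular, and $(1+L)^{-1}=h^{1/4}(1+h^{1/4})^{-1}$ is compact. Each $\qq^{1/2}\bar e=h^{1/4}(\qq^{1/4}\bar e)$ lies in $\Dom L$. Since $R(1)=\sum_ie_i\ox\qq^{1/2}\bar e_i$, the length operator $L$ is adapted. The last statement now follows from Proposition~\ref{prop:dilation}.
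\end{proof}

Corollary~\ref{cor:bihilb} applies to each of the next three examples. They come from a finite graph $(G^0,G^1,r,s)$, a compact interval $I$, and a continuous weight $c:I\times G^1\to(0,\infty)$. Take $A=C(I\times G^0)$ and $E=C(I\times G^1)$. Suppressing the variable $t\in I$, put $(aeb)(g)=a(r(g))e(g)b(s(g))$ and
\[
(e\mid f)_A(v)=\sum_{s(g)=v}\overline{e(g)}f(g),\qquad{}_A(e\mid f)(v)=\sum_{r(g)=v}c(g)e(g)\overline{f(g)}.
\]
Writing $b_k=\ee^{\beta_k}$, we have $b_k(v)=\sum_{r(g)=v}c(g)b_{k-1}(s(g))$, and $\qq_k$ is multiplication by $g\mapsto b_{k-1}(s(g))/b_k(r(g))$.

\begin{exm}[Assumption~1 fails for a graph]
Let $I$ be a point and $c=1$. Take vertices $u,v,w$, with two edges from $w$ to $v$, one from $v$ to $w$, and one from each of $u,v,w$ to $u$. Then $b_k(v)=2^{\lceil k/2\rceil}$ and $b_k(w)=2^{\lfloor k/2\rfloor}$, while $b_{2j}(u)=5\cdot2^j-4$ and $b_{2j+1}(u)=7\cdot2^j-4$. On the edge from $w$ to $u$ we find $\qq_{2j}\to\frac1{10}$ and $\qq_{2j+1}\to\frac17$.
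\end{exm}

\begin{exm}[The residue need not exist]
Let $I=[1,3]$. Take loops at $u,v,w$ with weights $1,t,2$, and edges of weight $1$ from $v$ and from $w$ to $u$. Then $b_k(v)=t^k$, $b_k(w)=2^k$ and $b_k(u)=2^k+\sum_{j<k}t^j$. Let $e$ be the indicator function of the edge from $w$ to $u$. In \cite{RRS}, $\Phi_\infty(S_eS_e^*)$ is defined as the residue at $s=1$ of $\sum_{k\ge1}{}_A(e\mid\qq_ke)(1+k^2)^{-s/2}$. At $(t,u)$ this residue is $\lim_k2^{k-1}/b_k(u)$, which equals $\frac12$ for $t<2$ and $0$ for $t>2$. So there is no residue in $A$.
\end{exm}

\begin{exm}[Assumption~1 does not imply Assumption~2]
We put weights on the graph of \cite[Example~3.10]{RRS}. Let $I=[\frac12,2]$. Take loops at $v$ and $w$ with weights $1$ and $t$, and an edge $g$ of weight $1$ from $v$ to $w$. Then $\qq_k(g)=(1+t+\dots+t^k)^{-1}$, which is within $(k+1)^{-1}$ of $\max(1-t,0)$. On the two loops $\qq_k$ equals $1$ and $(1-\qq_k(g))/t$. So $\|\qq_k-\qq\|\in O(k^{-1})$, and Assumption~1 holds by \eqref{eq:telescope}. At $t=\frac12$, the function $\qq$ takes the distinct nonzero values $\frac12$ and $1$ on the edges with range $w$, so Assumption~2 fails. Here $Y_\Psi$ has the direct summand $C_0([\frac12,1))$, which is not finitely generated, so every length operator on $Y_\Psi$ is unbounded.
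\end{exm}

\begin{rmk}
The left index cannot be ignored in the second part of Corollary~\ref{cor:bihilb}, nor for the operator described in \cite[Section~3]{AR}. Let $\alpha$ be induced by the tent map on $[0,1]$, and let $E={}_\alpha C([0,1])$. Put $\Psi(f)(x)=\frac12(f(\frac x2)+f(1-\frac x2))$ and ${}_A(e\mid f)=\Psi(ef^*)$. Then $E$ is bi-Hilbertian, and every $\ee^{\beta_k}$ equals $1$. An operator on $\Xi$ with compact resolvent commuting with $A$ would give, by compression, a compact bimodule map on $Y_\Psi$ with dense range. Bimodule maps on $Y_\Psi$ are multiplications by continuous functions, so this map would be invertible, and $Y_\Psi$ would be finitely generated and projective. But its fibres have dimension $2$ over $[0,1)$ and dimension $1$ over $1$. Theorem~\ref{thm:main} nevertheless applies to $E$, through the partial conjugate that Section~\ref{sub:endo} attaches to the section $x\mapsto x/2$.
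\end{rmk}

\section{An extension with no Kasparov module}\label{sec:counter}

A correspondence with no partial conjugate may still have a dilation that is not $A$-linear. This happens for the second example in Section~\ref{sub:endo}, where $\Oo_E$ is nuclear. We now construct a correspondence with no dilation at all. We write $\K(H)$ for the compact operators on a Hilbert space $H$, $\mathcal Q(H)$ for the Calkin algebra, and $[T]$ for the image of $T\in\mathcal B(H)$ in $\mathcal Q(H)$.

\subsection{A Kazhdan projection}

\begin{lemma}
There are an infinite hyperbolic group $\Lambda$ and a central extension $1\to\Z\to G\to\Lambda\to1$ such that $G$ has property~(T).
\end{lemma}

\begin{proof}
A random group at density strictly between $\frac13$ and $\frac12$ is, with probability tending to $1$, infinite and hyperbolic with aspherical presentation complex \cite[Chapter~I]{Oll}, and has property~(T) \cite{Zuk,KK}. Fix such a group $\Lambda$ with more relators than generators. By asphericity, $H^2(\Lambda;\Z)$ contains an element $c$ of infinite order. Let $G$ be the corresponding central extension, and let $z$ generate the central copy of $\Z$. Any homomorphism $\chi:G\to\Z$ satisfies $\chi(z)c=0$, by the five-term exact sequence. So $\chi$ factors through $\Lambda$, and is zero. As $G$ is finitely generated, its abelianisation is finite. By a theorem of Serre \cite[Theorem~1.7.11]{BHV}, a central extension of a Kazhdan group has property~(T) if its abelianisation is finite.
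\end{proof}

Fix $G$, $\Lambda$ and $z$ as above. We use the following facts about the Gromov compactification $\overline\Lambda=\Lambda\cup\partial\Lambda$, from \cite[Section~5.3]{BO}. It is metrisable, and left translation extends to it. For $f\in C(\overline\Lambda)$ and $g\in\Lambda$, the function $x\mapsto f(xg)-f(x)$ lies in $c_0(\Lambda)$. The action on $\partial\Lambda$ is amenable. Since $\Lambda$ is not amenable, $\partial\Lambda$ has no invariant probability measure.

The group $G$ acts on $\partial\Lambda$ through $\Lambda$. This action is amenable too, because $\Z$ is \cite[Proposition~5.1.11]{BO}. So the full crossed product
\[
N:=C(\partial\Lambda)\rtimes G
\]
is nuclear and equals the reduced one \cite[Theorem~4.3.4]{BO}. Its canonical unitaries $u_g$ generate $B:=C^*_r(G)$, and $u_z$ is central in $N$. For $s>0$, let $J_s$ be the ideal of $N$ generated by the elements $h(u_z)$, where $h\in C(\T)$ vanishes on the arc $\{\ee^{i\theta}:|\theta|\le1/s\}$. We obtain an increasing family of unital $C^*$-subalgebras of $N$ by setting
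\[
B_s:=B+J_s,\qquad B_\infty:=\overline{\textstyle\bigcup_sB_s}.
\]

For integers $n\ge1$, let $\omega_n:=\ee^{i/n}$, and let $H_n$ be the Hilbert space of functions $\xi:G\to\C$ with $\xi(z^{-1}x)=\omega_n\xi(x)$ and $|\xi|\in\ell^2(\Lambda)$. It carries commuting unitary representations
\[
(\lambda_n(g)\xi)(x)=\xi(g^{-1}x),\qquad(\rho_n(g)\xi)(x)=\xi(xg),
\]
with $\lambda_n(z)=\omega_n$ and $\rho_n(z)=\bar\omega_n$. Let $C_n$ be the $C^*$-algebra generated by $\rho_n(G)$.

Property~(T) provides a projection in $C^*(G)$ whose image in every unitary representation is the projection onto the invariant vectors \cite{AW}. Let $p\in B\omax C^*(G)$ be its image under $g\mapsto u_g\ox g$.

\begin{lemma}\label{lem:kazhdan}
Let $n\ge1$.
\begin{enumerate}
\item There are homomorphisms $\lambda_n:B_n\to\mathcal B(H_n)$ and $\sigma_n:B_\infty\to\mathcal Q(H_n)$ such that $\lambda_n(u_g)=\lambda_n(g)$ and $\sigma_n(b)=[\lambda_n(b)]$ for $b\in B_n$. Their ranges commute with $C_n$ and with $[C_n]$ respectively.
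\item The image of $p$ in $B_\infty\omax C_n$ is zero.
\item The image $p_n$ of $p$ under $\lambda_n\times\rho_n$ is a nonzero projection of finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The representation $\lambda_n$ is induced from an amenable subgroup, so it defines a representation of $B$. The generators $h(u_z)$ of $J_n$ lie in $B$ and contain an approximate unit for $J_n$. They are killed by $\lambda_n$, because $h(\omega_n)=0$. So $\lambda_n$ vanishes on $B\cap J_n$, and it extends to $B_n$ through $B_n/J_n\cong B/(B\cap J_n)$.

Let $C(\overline\Lambda)$ act on $H_n$ by multiplication. This action is covariant for $\lambda_n$, and $c_0(\Lambda)$ acts by compact operators. So we get a homomorphism $\sigma_n:N\to\mathcal Q(H_n)$. Its range commutes with $[C_n]$, since $\rho_n(g)f\rho_n(g)^*-f\in c_0(\Lambda)$ for $f\in C(\overline\Lambda)$. It agrees with $[\lambda_n(\cdot)]$ on $B$ and vanishes on $J_n$, so the two agree on $B_n$.

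(2) Otherwise some unital representation of $B_\infty\omax C_n$ has a unit vector $\eta$ fixed by every $u_g\ox\rho_n(g)$. Taking $g=z$ gives $(u_z\ox1)\eta=\omega_n\eta$. Choose $h\ge0$ in $C(\T)$ with $h(\omega_n)=1$ and $h(\ee^{i\theta})=0$ for $|\theta|\le1/(n+1)$. Then $h(u_z)f\in J_{n+1}\subseteq B_\infty$ for all $f\in C(\partial\Lambda)$, and
\[
f\mapsto\langle\eta,(h(u_z)f\ox1)\eta\rangle
\]
is a state of $C(\partial\Lambda)$. Conjugating by $u_g\ox\rho_n(g)$ shows that this state is invariant, which is impossible.

(3) The element $[p_n]$ is the image of $p$ under a map that factors through $B_\infty\omax C_n$, by (1). So $p_n$ is compact by (2). The function equal to $\bar\omega_n^{\,j}$ at $z^j$ and to zero off $\langle z\rangle$ lies in $H_n$ and is fixed by every $\lambda_n(g)\rho_n(g)$. So $p_n\ne0$.
\end{proof}

\subsection{A limit of contractible algebras}

Define
\[
\M:=\big\{f\in C_0\big((0,\infty)\times[0,1),B_\infty\big):f(s,0)\in B_s\text{ for all }s>0\big\}.
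\]
This is the mapping cone of the inclusion of a telescope of the $B_s$ in the suspension of $B_\infty$. Meyer and Nest \cite[Section~2]{MN} call an inductive system admissible when that inclusion is a $KK$-equivalence. Let $\M_n\subseteq\M$ be the subalgebra of functions with values in $B_n$. Let $\I_n\subseteq\M$ be the ideal of functions vanishing wherever $s\ge n$. The union of the $\I_n$ is dense in $\M$.

\begin{prop}\label{prop:M}
Each $\M_n$ is contractible, and the $\M_n$ increase and have dense union in $\M$. Nevertheless $KK(\M,\M)\ne0$.
\end{prop}

\begin{proof}
Extend each $f\in\M_n$ by zero to $\R\times[0,\infty)$. Because the $B_s$ increase, the maps $f\mapsto f(s-r,t)$, $0\le r\le n$, form a homotopy of endomorphisms of $\M_n$. So do the maps $f\mapsto f(s-n,t+r)$, $0\le r\le1$, because these functions vanish for $s\le n$ and take values in $B_n\subseteq B_s$ for $s>n$. Together the two homotopies join the identity to zero.

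If $f\in\I_n$, then $g(s,t):=(1-t)f(s,0)$ lies in $\M_n$, and $f-g\in C_0((0,\infty)\times(0,1),B_\infty)$. In this last algebra the functions with values in some $B_m$ are dense, and these belong to $\bigcup_m\M_m$. So $\bigcup_m\M_m$ is dense in $\M$.

To show that $KK(\M,\M)\ne0$ we use an auxiliary functor. For a separable $C^*$-algebra $Z$, let $\F(Z)$ be the image of the homomorphism
\[
Z\omax C^*(G)\to\prod_{n\ge1}Z\omax C_n
\]
induced by the $\rho_n$. This is functorial in $Z$. If $W$ is $C([0,1])$ or $\K(\ell^2)$, then $W$ is nuclear and $(\prod_nZ\omax C_n)\ox W$ embeds in $\prod_n(Z\omax C_n\ox W)$, so $\F(Z\ox W)=\F(Z)\ox W$. If $I$ is an ideal of $Z$, then each $I\omax C_n$ embeds in $Z\omax C_n$, so $\F(I)$ is an ideal of $\F(Z)$. If the quotient map $q:Z\to Z/I$ has a homomorphic splitting $j$, then $x-\F(jq)x\in\F(I)$ for elementary tensors $x$, and hence for all $x\in\F(Z)$. So $\ker\F(q)=\F(I)$.

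Thus $K_1\circ\F$ is a homotopy invariant, stable and split exact functor from separable $C^*$-algebras to abelian groups. By Higson's theorem \cite{Hig}, every such functor factors through $KK$. It therefore suffices to prove that $K_1(\F(\M))\ne0$.

Since $C_0((0,1)\times[0,1))\ox B\subseteq\I_1$, there is a homomorphism
\[
C_0((0,1)\times[0,1))\to\F(\I_1),\qquad k\mapsto k\ox p .
\]
On the ideal $C_0((0,1)^2)$, its $n$th coordinate factors through $C_0((0,1)^2)\ox B_\infty\omax C_n$, and so vanishes by Lemma~\ref{lem:kazhdan}(2). This holds for every $n$. So the homomorphism descends, along restriction to $t=0$, to a homomorphism $\kappa:C_0((0,1))\to\F(\I_1)$. Let $x\in K_1(\F(\I_1))$ be the image of a generator of $K_1(C_0((0,1)))$.

Suppose that $x$ becomes zero in $K_1(\F(\M))$. The ideals $\F(\I_n)$ have dense union in $\F(\M)$. By continuity of $K$-theory, $x$ becomes zero in $K_1(\F(\I_n))$ for some $n$. Passing to the $n$th coordinate, for this same $n$, we see that $x$ becomes zero in $K_1(\I_n\omax C_n)$.

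Consider the mapping cone
\[
Z_n:=\{(T,\gamma)\in\mathcal B(H_n)\oplus C_0([0,1),\mathcal Q(H_n)):\gamma(0)=[T]\}.
\]
The map $T\mapsto(T,0)$ embeds $\K(H_n)$ as an ideal of $Z_n$ with contractible quotient, so it is an isomorphism in $K$-theory. Each $f\in\I_n$ has $f(s,0)\in B_n$ for all $s$. So by Lemma~\ref{lem:kazhdan}(1) there is a homomorphism $\theta:\I_n\omax C_n\to C_0((0,n),Z_n)$ with
\[
\theta(f\ox c)(s)=\big(\lambda_n(f(s,0))c,\ t\mapsto\sigma_n(f(s,t))[c]\big).
\]
As $[p_n]=0$, the composite of $\kappa$ with the $n$th coordinate map and $\theta$ is $h\mapsto h\ox(p_n,0)$. It sends the generator to $\pm\operatorname{rank}p_n$ in $K_1(C_0((0,n),Z_n))\cong K_0(Z_n)\cong\Z$. This is nonzero by Lemma~\ref{lem:kazhdan}(3), a contradiction.
\end{proof}

\subsection{The correspondence}

\begin{thm}\label{thm:counter}
There are a separable unital exact $C^*$-algebra $A$, homotopy equivalent to $\C$, and an injective unital endomorphism $\alpha$ of $A$, such that $E={}_\alpha A$ has the following properties.
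\begin{enumerate}
\item We have $KK^0(A,\M)=KK^1(A,\M)=0$, but $KK^0(\Oo_E,\M)\ne0$. So there is no exact sequence $KK^1(A,\M)\to KK^0(\Oo_E,\M)\to KK^0(A,\M)$.
\item The extension \eqref{eq:ext} is not semisplit. So no Kasparov module represents it.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\tilde A$ be the unitisation of $c_0(\Z,\M)$, and let $\tau$ be the automorphism given by $(\tau x)_j=x_{j-1}$. Let $A\subseteq\tilde A$ be the unitisation of $\bigoplus_{j\ge1}\M_j$. Since $\M_j\subseteq\M_{j+1}$, the map $\tau$ restricts to an injective unital endomorphism $\alpha$ of $A$. By Proposition~\ref{prop:M}, $\bigcup_k\tau^{-k}(A)$ is dense in $\tilde A$, and $\bigoplus_j\M_j$ is contractible. So $A$ is homotopy equivalent to $\C$. It is exact, because it embeds in the unitisation of the nuclear algebra $C_0(\Z\times(0,\infty)\times[0,1))\ox N$.

(1) The algebra $\M$ is a limit of contractible algebras, so $KK^*(A,\M)\cong K_*(\M)=0$. The algebra $\Oo_E$ is universal for a unital representation of $A$ and a unitary $S=S_1$ with $S^*aS=\alpha(a)$. Any such representation extends to $\tilde A$ by $\tau^{-k}(a)\mapsto S^kaS^{*k}$, and $S^*$ then implements $\tau$. Hence $\Oo_E\cong\tilde A\rtimes_\tau\Z$, and there is a split extension
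\[
0\to\M\ox\K(\ell^2(\Z))\to\Oo_E\to C(\T)\to0 .
\]
So $KK^0(\Oo_E,\M)$ contains $KK(\M,\M)$ as a direct summand, and this is nonzero by Proposition~\ref{prop:M}.

(2) If \eqref{eq:ext} were semisplit, then by \cite[Theorem~19.5.7]{Bla} there would be an exact sequence
\[
KK^1(\End^0_A(F_E),\M)\to KK^0(\Oo_E,\M)\to KK^0(\Tt_E,\M).
\]
The algebra $\End^0_A(F_E)$ is Morita equivalent to $A$. The inclusion $A\to\Tt_E$ is a $KK$-equivalence by \cite[Theorem~4.4]{Pimsner}, which needs separability but not nuclearity. So both outer groups vanish, contradicting~(1).
\end{proof}

\begin{corl}
Among separable exact $C^*$-algebras, the class satisfying the universal coefficient theorem is closed neither under inductive limits with injective connecting maps, nor under passing from $A$ to the Cuntz--Pimsner algebra of a finitely generated correspondence over $A$.
\end{corl}

\begin{proof}
The algebras $\M_n$ and $A$ satisfy the theorem, being $KK$-equivalent to $0$ and to $\C$. The algebras $\M$ and $\Oo_E\cong\tilde A\rtimes\Z$ are exact. Since $K_*(\M)=0$, any algebra $Z$ satisfying the theorem has $KK(Z,\M)=0$, and this fails for $Z=\M$ and for $Z=\Oo_E$.
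\end{proof}

\end{document}
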